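# A fixed-point proof that GL(N) has cuspidal cohomology over totally real and CM fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhagwat and Raghuram used the endoscopic classification to prove that GL(N) over a totally real or CM field has cuspidal cohomology in every pure weight that is trivial on the centre. We give a short proof with no Arthur–Selberg trace formula and no functorial transfer. We twist the coefficients by an explicit character that forces all cohomology to be cuspidal. We then apply the topological Lefschetz formula to an automorphism of order dividing 4, and linear algebra shows that all terms have the same sign. The proof also gives an explicit level: over a totally real field, level 12 always suffices.

## 1. Introduction

Let $N\ge2$ and $n=\lfloor N/2\rfloor$. Let $F$ be a totally real field (the *real case*) or a totally imaginary quadratic extension of a totally real field $F_0$ (the *CM case*). Write $\mathcal O$ for its integers, $\mathbb A$ for its adèles and $F_\infty=F\otimes\mathbb R$. Complex conjugation $x\mapsto\bar x$ is an automorphism of $F$, trivial in the real case. Put $g^*={}^t\bar g$.

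Let $\mu=(\mu^\iota)_{\iota:F\to\mathbb C}$ be a dominant integral weight of $\mathrm{Res}_{F/\mathbb Q}\mathrm{GL}_N$ with

$$\mu^{\bar\iota}_i=-\mu^\iota_{N+1-i},\qquad \mu^\iota_1+\dots+\mu^\iota_N=0\qquad\text{for all }\iota,i.\tag{1}$$

Thus $\mu$ is pure of purity weight $0$ and trivial on the centre. In the real case the second condition follows from the first.

Let $M$ be the dual of the irreducible representation of highest weight $\mu$. It is a representation of $G=\mathrm{PGL}_N(F_\infty)$. Let $K\subset G$ be the image of $\{g:gg^*=1\}$, and let $\mathfrak g,\mathfrak k$ be the Lie algebras. The cuspidal cohomology of level $K_f\subset\mathrm{GL}_N(\mathbb A_f)$ is

$$H^\bullet_{\rm cusp}(K_f,M)=\bigoplus_\Pi H^\bullet(\mathfrak g,K^0;\Pi_\infty\otimes M)\otimes\Pi_f^{K_f}.$$

Here $\Pi$ runs over the cuspidal automorphic representations of $\mathrm{GL}_N(\mathbb A)$ on which the central subgroup $F_\infty^\times$ acts trivially. Only finitely many terms are nonzero.

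For an archimedean place $v$, given by an embedding $\iota$, let $d_v$ be the dimension of the irreducible representation

- of $\mathrm{GL}_N$ with highest weight $\mu^\iota$, in the CM case;
- of $\mathrm{SO}_{2n+1}$ (for $N$ even) or $\mathrm{Sp}_{2n}$ (for $N$ odd) with highest weight $(\mu^\iota_1,\dots,\mu^\iota_n)$, in the real case.

Fix a prime $\mathfrak p$ of $F$ as follows. In the real case take any $\mathfrak p\mid2$ and put $\mathfrak n=3\mathfrak p^2$. In the CM case take any $\mathfrak p\nmid3$ with $\mathfrak p\ne\bar{\mathfrak p}$ and put $\mathfrak n=3\mathfrak p^2\bar{\mathfrak p}^2$. Let $K(\mathfrak n)\subset\mathrm{GL}_N(\widehat{\mathcal O})$ be the principal congruence subgroup.

**Theorem.** *For every $N\geq 2$ and every $\mu$ satisfying (1),*

$$\dim H^\bullet_{\rm cusp}(K(\mathfrak n),M)\ \ge\ \prod_{v\mid\infty}d_v\ >\ 0 .$$

### Previous results

Nonvanishing at some level, under exactly these hypotheses, is the main theorem of Bhagwat and Raghuram [BR]. Their proof uses Clozel's limit multiplicity theorem and the endoscopic classifications of Arthur and Mok.

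Darshan and Raghuram [DR] proved nonvanishing more generally, for strongly pure weights over any field that is Galois over its maximal totally real subfield. Theirs is the simplest earlier proof of the full theorem that I know. It uses the work of Borel, Labesse and Schwermer [BLS], which rests on Arthur's twisted trace formula and already covered trivial coefficients. It also needs an archimedean Lefschetz number, computed using Vogan–Zuckerman theory, and a passage from $\mathrm{SL}_N$ to $\mathrm{GL}_N$.

Special cases over $\mathbb Q$ were obtained from the twisted trace formula by Barbasch and Speh [BaS] and by Chenevier and Clozel [CC]. Clozel [C] treated even $N$ with trivial coefficients by automorphic induction, which itself rests on a comparison of trace formulas.

### What is new

The proof below uses no automorphic existence or transfer theorem, no Eisenstein series, and no classification of representations of real or $p$-adic groups. Its inputs are the classical facts in §2. To my knowledge the explicit level, independent of $N$ and $\mu$, and the lower bound are also new. I do not reprove the more general theorem of [DR], or the corollaries on Shalika models and $L$-functions that [BR] draw from their method.

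Several ideas are borrowed. Topological Lefschetz numbers of arithmetic groups go back to Harder and Rohlfs (see [R]), and Kionke [Ki] computed them for symplectic involutions. A twisted element with symplectic centralizer gives the main term in [CC]. The character $\phi$ below is an affine generic character in the sense of Gross and Reeder [GR]. Forcing cuspidality by a condition at one prime is the idea behind the Deligne–Kazhdan simple trace formula. The choice $\mathfrak p\mid2$ is suggested by the self-dual simple supercuspidal representations of $\mathrm{GL}_{2n+1}$ over dyadic fields (see [HO]).

The new point is to match the automorphism to the character so that no cancellation can occur. In the hardest case, $F$ totally real and $N$ odd, we use a bilinear form whose symmetric part has rank one.

## 2. The results we quote

In (A) and (B), $\Gamma$ is a torsion-free arithmetic subgroup of a connected semisimple $\mathbb Q$-group with symmetric space $X$, and $Y=\Gamma\backslash X$. A finite-dimensional complex representation $E$ of $\Gamma$ defines a local system $\mathcal E$ on $Y$. We write $e$ for the Euler characteristic.

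**(A) The Borel–Serre compactification** [BoS]. The manifold $Y$ is the interior of a compact manifold with corners $\bar Y$. The boundary is a finite union of closed faces. Each is a $K(\Gamma\cap P,1)$ for a proper rational parabolic subgroup $P$, and any intersection of closed faces is a disjoint union of closed faces.

**(B) The Lefschetz formula for maps of finite order** (cf. [R], [KR]). Let $\sigma$ be a rational automorphism of finite order that preserves $\Gamma$ and acts compatibly, with finite order, on $E$. Then $Y^\sigma$ has finitely many components $Z$, and

$$L(\sigma):=\sum_q(-1)^q\operatorname{tr}(\sigma\mid H^q(Y,\mathcal E))=\sum_Z e(Z)\operatorname{tr}(\sigma\mid\mathcal E_z),$$

where $z$ is any point of $Z$.

This is the Hopf trace formula. Removing an invariant collar from $\bar Y$ leaves a compact manifold with boundary that is an equivariant deformation retract of $Y$. Triangulate it equivariantly, subdivide barycentrically, and compute the trace on cochains.

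**(C) Harder's Gauss–Bonnet theorem** [H]. Suppose the symmetric space $D$ of a semisimple $\mathbb Q$-group is Hermitian of complex dimension $m\ge0$. Then $(-1)^m e(\Lambda\backslash D)>0$ for every torsion-free arithmetic subgroup $\Lambda$. The group may be disconnected, since one can pass to a finite cover.

**(D) Jantzen's character formula** ([J, Satz 9]; see [KLP]). Let $J_0$ be the antidiagonal matrix with $(J_0)_{i,N+1-i}=(-1)^i$. Let $V$ be a self-dual irreducible algebraic representation of $\mathrm{PGL}_N(\mathbb C)$ with highest weight $\lambda$. Let $A$ be the operator on $V$ that implements $g\mapsto J_0\,{}^tg^{-1}J_0^{-1}$ and fixes a highest weight vector. For $t=\operatorname{diag}(t_1,\dots,t_N)$,

$$\operatorname{tr}(tA\mid V)=\operatorname{ch}_\lambda(t_1/t_N,\ \dots,\ t_n/t_{N+1-n}).$$

Here $\operatorname{ch}_\lambda$ is the irreducible character of $\mathrm{SO}_{2n+1}$ (for $N$ even) or $\mathrm{Sp}_{2n}$ (for $N$ odd) with highest weight $(\lambda_1,\dots,\lambda_n)$, in the standard torus coordinates.

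**(E) Harmonic cusp forms.** The space $L^2_{\rm cusp}(\mathrm{GL}_N(F)F_\infty^\times\backslash\mathrm{GL}_N(\mathbb A))$ is a Hilbert direct sum of irreducible admissible representations [GGP].

We also use Kuga's lemma [BW, II.2–3 and VII.2]. Identify $M$-valued $q$-forms on $G/K$ with elements of $\operatorname{Hom}_K(\wedge^q(\mathfrak g/\mathfrak k),C^\infty(G)\otimes M)$, and use the standard invariant metrics. Then the Laplacian is $c_M-\Omega$, where $\Omega$ is the Casimir operator on $C^\infty(G)$ and $c_M$ is the Casimir eigenvalue of $M$. If $\Pi_\infty$ is unitary with Casimir eigenvalue $c_M$, then

$$H^q(\mathfrak g,K^0;\Pi_\infty\otimes M)=\operatorname{Hom}_{K^0}(\wedge^q(\mathfrak g/\mathfrak k),\Pi_\infty\otimes M).$$

## 3. The character and the automorphism

Let $\varpi$ be a uniformizer of $F_{\mathfrak p}$. Let $\psi$ be a nontrivial additive character of $\mathcal O/\mathfrak p$, viewed as a character of $\mathcal O_{\mathfrak p}$. Let $I\subset\mathrm{GL}_N(\mathcal O_{\mathfrak p})$ be the group of matrices that are upper unitriangular modulo $\mathfrak p$. Matrix multiplication shows that

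$$\phi(g)=\psi\big(g_{12}+g_{23}+\dots+g_{N-1,N}+g_{N1}/\varpi\big)$$

is a character of $I$.

For a nonzero proper subspace $W$ of $F^N$ or $F_{\mathfrak p}^N$, put

$$U_W=\{1+T:\ \operatorname{im}T\subset W\subset\ker T\}.$$

This vector group is the unipotent radical of the stabilizer of $W$.

**Lemma 1.** *For every nonzero proper subspace $W\subset F_{\mathfrak p}^N$, the character $\phi$ is nontrivial on $I\cap U_W$.*

*Proof.* The reduction of $W\cap\mathcal O_{\mathfrak p}^N$ modulo $\mathfrak p$ has an echelon basis $e_i+\sum_{j<i}a_{ji}e_j$, indexed by a set $S$ of $\dim W$ indices $i$. Lift these vectors to $W\cap\mathcal O_{\mathfrak p}^N$. Together with the $e_i$ for $i\notin S$, they form the columns of a matrix $g\in I$ with $W=g\langle e_i:i\in S\rangle$. Conjugation by $g$ preserves $\phi$, so we may assume $g=1$.

Choose $i\in S$ with $i+1\notin S$, reading indices modulo $N$, and choose $a$ with $\psi(a)\ne1$. The required element is $1+aE_{i,i+1}$ if $i<N$, and $1+a\varpi E_{N1}$ if $i=N$. ∎

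Let $\mathcal K$ be the group of $g\in\mathrm{GL}_N(\widehat{\mathcal O})$ such that $g\equiv1\pmod3$, $g_{\mathfrak p}\in I$, and, in the CM case, also $(g^*)_{\mathfrak p}\in I$. Define a character of $\mathcal K$ by

$$\chi(g)=\begin{cases}\phi(g_{\mathfrak p})&\text{in the real case,}\\ \phi(g_{\mathfrak p})\,\phi((g^*)_{\mathfrak p})^{-1}&\text{in the CM case.}\end{cases}$$

It is trivial on $K(\mathfrak n)$ and on scalars. The group $I$, placed at $\mathfrak p$, lies in $\mathcal K$, and $\chi|_I=\phi$.

Let $\Delta=\mathrm{GL}_N(F)\cap\mathcal K$, and let $\Gamma$ be its image in $G$. The arithmetic group $\Gamma$ acts faithfully by conjugation on the lattice $\mathrm{Mat}_N(\mathcal O)$, and trivially modulo $3$. It is therefore torsion-free, by Minkowski's lemma. Put

$$X=G/K,\qquad Y=\Gamma\backslash X,\qquad E=M\otimes\chi .$$

In the CM case let $J=1$. In the real case let $J$ be antidiagonal, with

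$$J_{i,N+1-i}=\varepsilon_i,\qquad \varepsilon_i=\begin{cases}1&i\le N-n,\\-1&i>N-n.\end{cases}$$

In both cases $JJ^*=1$. In the real case $J^2$ is diagonal with entries $-1$, except for a middle entry $+1$ when $N$ is odd. Define

$$\sigma(g)=J(g^*)^{-1}J^{-1}.$$

**Lemma 2.** *The automorphism $\sigma$ preserves $\mathcal K$ and $\chi$.*

*Proof.* In the CM case this is immediate from the definitions. In the real case,

$$(J\,{}^tgJ^{-1})_{ij}=\varepsilon_i\varepsilon_j\,g_{N+1-j,\,N+1-i}.$$

So $g\mapsto J\,{}^tgJ^{-1}$ preserves $I$ and permutes the terms in $\phi$ up to sign. Since $\mathfrak p\mid2$, the signs do not matter, and $\phi(g^{-1})=\phi(g)$. ∎

Form $\tilde G=G\rtimes\{1,\tau\}$ with $\tau g\tau^{-1}=(g^*)^{-1}$. This group acts on $X$ by isometries. We identify $\sigma$ with $J\tau\in\tilde G$. Then $\sigma^4=1$, and $\sigma$ fixes the base point of $X$.

We extend $M=\bigotimes_vM_v$ to $\tilde G$ using (1). At a real place $M_v$ is self-dual, so Schur's lemma gives an action of $\tau$, unique up to sign. At a complex place $M_v=V\otimes V$, where $g$ acts as $\rho(g)\otimes\rho((g^*)^{-1})$ for an algebraic representation $(\rho,V)$ of dimension $d_v$. There we let $\tau$ exchange the two factors.

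By Lemma 2, the action of $\sigma$ on $M$ is compatible with the action of $\Gamma$ on $E$. So (B) applies.

## 4. The cohomology is nonzero

A point $\Gamma x\in Y$ is fixed by $\sigma$ exactly when $x$ is fixed by some $s\in\Gamma\sigma$. This $s$ is unique, because $\Gamma$ acts freely. The action of $\sigma$ on the fibre of $\mathcal E$ at $\Gamma x$ is then the action of $s$ on $E$.

The nonempty sets $X^s$ form a disjoint, locally finite family. Each is connected, being the symmetric space of the centralizer of $s$ in $G$. Hence the components of $Y^\sigma$ have the form $\Gamma_s\backslash X^s$, where $\Gamma_s$ is the centralizer of $s$ in $\Gamma$. This is an arithmetic subgroup of the $\mathbb Q$-group fixed by $s$.

For the next two lemmas, let $\gamma\in\Delta$ be such that $s=\gamma\sigma$ has a fixed point in $X$. Put $B=\gamma J\in\mathrm{GL}_N(\mathcal O)$, so that $s=B\tau$.

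**Lemma 3.** *In the CM case, $B=B^*$. In the real case, $B+{}^tB$ has rank $N-2n$, and $B=c\,hJ\,{}^th$ for some $c\in F^\times$ and $h\in\mathrm{GL}_N(F)$.*

*Proof.* The matrix $C=B(B^*)^{-1}$ represents $s^2$, and $C\equiv J^2\pmod3$. The element $s^4\in\Gamma$ has a fixed point, so it is trivial. Thus $C^2$ is a scalar $z\equiv1\pmod 3$.

Since $z^N=(\det B/\overline{\det B})^2$, every conjugate of $z$ has absolute value $1$. Every conjugate of the algebraic integer $(z-1)/3$ then has absolute value less than $1$, so $z=1$.

Therefore $(1+C)/2$ is an idempotent over $\mathcal O[1/2]$. Its rank equals the rank of its reduction at a prime above $3$, which is the rank of $(1+J^2)/2$. In the CM case this rank is $N$, so $C=1$.

In the real case the rank is $N-2n$. Since $B\pm{}^tB=(C\pm1)\,{}^tB$, the spaces

$$W_+=\ker(B+{}^tB),\qquad W_-=\ker(B-{}^tB)$$

are complementary, of dimensions $2n$ and $N-2n$.

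View $B$ as a bilinear form. For $x\in W_+$ and $y\in W_-$, the value $B(x,y)$ equals both $-B(y,x)$ and $B(y,x)$, so both values vanish. Thus $B$ is the orthogonal sum of a nondegenerate alternating form of dimension $2n$ and, if $N$ is odd, a nonzero form of dimension $1$. Up to a scalar there is only one such form, and $J$ is one of them. ∎

**Lemma 4.**

(a) $\chi(\gamma)=1$.

(b) $\operatorname{tr}(s\mid M)=\operatorname{tr}(\sigma\mid M)=\pm\prod_vd_v$.

(c) *The number $e(\Gamma_s\backslash X^s)$ is nonzero, and its sign does not depend on $s$.*

*Proof in the CM case.* Here $\gamma=B$ is Hermitian, which gives (a).

(b) On $M_v=V\otimes V$, the element $s$ acts as the exchange of factors followed by $\rho(B)\otimes\rho(B)^{-1}$. Its trace is $\operatorname{tr}(\rho(B)\rho(B)^{-1})=d_v$.

(c) Let $(p_v,q_v)$ be the signature of $B$ at $v$. The centralizer of $s$ has Lie algebra $\bigoplus_v\mathfrak{su}(p_v,q_v)$. So $X^s$ is Hermitian, of complex dimension

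$$\sum_v p_vq_v\equiv(N-1)\sum_vq_v\pmod2 .$$

Now $\det B$ is a unit of $F_0$, so its norm to $\mathbb Q$ is $(-1)^{\sum q_v}$. This norm is $1$ modulo $3$, so $\sum q_v$ is even. By (C), the Euler characteristic is positive.

*Proof in the real case.*

(a) We have $\gamma_{ij}=\pm B_{i,N+1-j}$ and $\mathfrak p\mid 2$, so

$$\chi(\gamma)=\psi\Big(\sum_{i=1}^{N-1}B_{i,N-i}+B_{NN}/\varpi\Big).\tag{2}$$

If $N$ is even, $B$ is alternating and the argument of $\psi$ is $0$.

If $N$ is odd, $B+{}^tB$ has rank one. Its principal $2\times2$ minors vanish:

$$(B_{ij}+B_{ji})^2=4B_{ii}B_{jj}.\tag{3}$$

Hence $B_{ij}+B_{ji}\in\mathfrak p$, and the terms $i$ and $N-i$ of the sum in (2) cancel modulo $\mathfrak p$.

Next take $i=N$ and $j=n+1$ in (3). The entry $B_{n+1,n+1}=\gamma_{n+1,n+1}$ is a unit at $\mathfrak p$, so $B_{NN}$ is zero or has even valuation. But $B_{NN}=\pm\gamma_{N1}\in\mathfrak p$. Therefore $B_{NN}\in\mathfrak p^2$, and $\chi(\gamma)=1$.

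(b) Lemma 3 gives $s=h\sigma h^{-1}$ in $\tilde G$, so the two traces agree. Write $J=tJ_0$, with $t_i=(-1)^i\varepsilon_i$. The involution $J_0\tau$ acts on $M_v$ as $\pm A$, with $A$ as in (D). For $i\le n$ we have $t_i/t_{N+1-i}=(-1)^N$.

By (D), $\pm\operatorname{tr}(\sigma\mid M_v)$ is the value of an irreducible character of degree $d_v$ at $1\in\mathrm{SO}_{2n+1}$ or at $-1\in\mathrm{Sp}_{2n}$. Both elements are central, so the value is $\pm d_v$.

(c) The centralizer of $s$ has the same Lie algebra as the isometry group of $B$. Isometries preserve $W_+$ and $W_-$, so this Lie algebra is $\mathfrak{sp}_{2n}(F_\infty)$. Thus $X^s$ is a product of Siegel spaces, of total complex dimension $[F:\mathbb Q]\,n(n+1)/2$. Now apply (C). ∎

**Proposition 5.** $\dim H^\bullet(Y,\mathcal E)\ge\prod_vd_v$.

*Proof.* By (B) and Lemma 4(a),(b),

$$L(\sigma)=\pm\Big(\prod_vd_v\Big)\sum_Ze(Z).$$

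The sum is nonempty, because $\sigma$ fixes the base point. By Lemma 4(c), its terms are nonzero integers of one sign. So $|L(\sigma)|\ge\prod_v d_v$. The eigenvalues of $\sigma$ on cohomology are roots of unity, so $\dim H^\bullet(Y,\mathcal E)\ge|L(\sigma)|$. ∎

## 5. The cohomology is cuspidal

**Proposition 6.** *For every $q$, the space $H^q(Y,\mathcal E)$ embeds in $H^q_{\rm cusp}(K(\mathfrak n),M)$.*

*Proof.* **Step 1: the boundary has no cohomology.** A proper rational parabolic subgroup $P$ stabilizes a nonzero proper subspace $W\subset F^N$, and contains $U_W$ as a normal subgroup.

By Lemma 1, the open set $\{u\in U_W(\mathbb A_f)\cap\mathcal K:\chi(u)\ne1\}$ is nonempty. Since $F$ is dense in $\mathbb A_f$, this set contains a rational point $u$. Thus $u$ lies in the abelian group $\Lambda=\Gamma\cap U_W$, and $\chi(u)\neq1$.

The element $u$ is unipotent on $M$, so $u-1$ is an automorphism of the $\Lambda$-module $E$. It induces zero on $H^\bullet(\Lambda,E)$, because a group acts trivially on its own cohomology. Hence $H^\bullet(\Lambda,E)=0$, and Hochschild–Serre gives $H^\bullet(\Gamma\cap P,E)=0$.

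By (A) and Mayer–Vietoris, $H^\bullet(\partial\bar Y,\mathcal E)=0$. So we can choose a space $\mathcal Z$ of compactly supported closed $q$-forms that maps isomorphically onto $H^q(Y,\mathcal E)$.

**Step 2: harmonic forms.** This is the usual argument of de Rham and Kodaira. Let $\mathcal B$ be the $L^2$-closure of the space of forms $d\beta$ with $\beta$ smooth and compactly supported. For $\alpha\in\mathcal Z$, let $\omega$ be the orthogonal projection of $\alpha$ to $\mathcal B^\perp$. Then $\omega$ is weakly closed and coclosed. By elliptic regularity it is a smooth, square-integrable harmonic form.

Suppose $\omega=0$, so that $\alpha\in\mathcal B$. By Stokes' theorem, $\int_Y\alpha\wedge\alpha'=0$ for every compactly supported closed form $\alpha'$ with values in $\mathcal E^\vee$ twisted by the orientation sheaf. Poincaré duality shows that $\alpha$ is exact, so $\alpha=0$. Thus $\alpha\mapsto\omega$ is injective on $\mathcal Z$.

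By (E), the coefficients of $\omega$ are smooth functions $f$ on $G$ with

$$f(\gamma g)=\chi(\gamma)f(g)\quad(\gamma\in\Gamma),\qquad |f|\in L^2(\Gamma\backslash G),\qquad\Omega f=c_Mf .$$

**Step 3: the coefficients are cusp forms.** Define $\tilde f$ on $\mathrm{GL}_N(\mathbb A)$ by

$$\tilde f(a\,g\,k)=\chi(k)^{-1}f(g)\qquad(a\in\mathrm{GL}_N(F),\ g\in\mathrm{GL}_N(F_\infty),\ k\in\mathcal K),$$

and by zero outside this open and closed set. The transformation law of $f$ makes $\tilde f$ well defined. It is right invariant under $K(\mathfrak n)$ and square-integrable modulo $\mathrm{GL}_N(F)F_\infty^\times$.

Consider its constant term along a maximal parabolic subgroup,

$$\tilde f_W(x)=\int_{U_W(F)\backslash U_W(\mathbb A)}\tilde f(yx)\,dy .$$

Lemma 1, applied to $x_{\mathfrak p}^{-1}(W\otimes F_{\mathfrak p})$, gives $u\in I$ with $\phi(u)\ne1$ and $xux^{-1}\in U_W(\mathbb A)$. Then

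$$\tilde f_W(x)=\tilde f_W(xu)=\phi(u)^{-1}\tilde f_W(x).$$

So $\tilde f_W=0$ for every $W$, and $\tilde f$ is cuspidal.

We have now embedded $\mathcal Z$ in

$$\operatorname{Hom}_{K^0}\big(\wedge^q(\mathfrak g/\mathfrak k),\,(L^2_{\rm cusp})^{K(\mathfrak n)}\otimes M\big),$$

with all coefficients in the $c_M$-eigenspace of $\Omega$. Decompose $L^2_{\rm cusp}$ into irreducible representations $\Pi$. The projections commute with $G$, so only those $\Pi$ with Casimir eigenvalue $c_M$ receive a nonzero component. By (E), the summand belonging to such a $\Pi$ is $H^q(\mathfrak g,K^0;\Pi_\infty\otimes M)\otimes\Pi_f^{K(\mathfrak n)}$. This gives the required embedding. ∎

Propositions 5 and 6 together prove the Theorem. In the real case $\mathfrak n$ divides $12$, so level $12$ works for every $F$, $N$ and $\mu$.
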